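\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathcal C}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\X}{\mathcal X}
\newcommand{\HS}{\mathcal H}
\newcommand{\Sh}{\mathcal S}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\EZ}{\mathcal{EZ}}

\title{Topological rigidity for the boundary of the\\
once-punctured mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a closed orientable surface of genus at least two with a marked
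point $z$. The boundary of the curve complex of $(S,z)$ is dense in a compact
space, Hamenst\"adt's $\EZ$--boundary of the mapping class group. We prove
that this space is topologically rigid: every homeomorphism of it, and indeed
every continuous injection of it into itself, is induced by an extended mapping
class. The proof recovers the Birman exact sequence and the universal
Cannon--Thurston map from the top-dimensional local homology of the boundary.

\smallskip
\begin{center}
{\em AMS subject classification: 57K20 (Primary), 20F65, 20F67, 57M07}
\end{center}
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Statement of results.}

Let $S$ be a closed orientable surface of genus $g\geq 2$ with a marked point
$z$. Write $\pi=\pi_1(S,z)$, and let $\HH$ be the universal cover of $S$. The
Gromov boundary $\partial\C(S,z)$ of the curve complex is the space of ending
laminations on $(S,z)$. Leininger, Mj and Schleimer \cite{LMS} showed that it
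is a quotient of a subset $\A$ of the circle at infinity, by the
\emph{universal Cannon--Thurston map}
\[ \partial\Phi:\A\to\partial\C(S,z). \]

The space $\partial\C(S,z)$ is not compact. Hamenst\"adt \cite{Ham}
compactified it by adding weighted laminations that do not fill. The result is
the \emph{geometric boundary} $\X(S,z)$ of the mapping class group
$\Mod(S,z)$. It is an $\EZ$--boundary, so it plays the part that the Gromov
boundary plays for a hyperbolic group. Our main result is that this compact
space, with no further structure, determines the group and its action.

\begin{theorem}[Topological rigidity]\label{T:main}
Every continuous injection $\X(S,z)\to\X(S,z)$ is the homeomorphism induced by
a unique extended mapping class. In particular
\[ \Homeo(\X(S,z))=\Mod^\pm(S,z)=\Aut(\pi). \]
\end{theorem}

Thus $\X(S,z)$ has only countably many homeomorphisms and is not homogeneous.
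Each of its homeomorphisms preserves the ending laminations, and lifts through
$\partial\Phi$ to a homeomorphism of the circle.

Mapping classes are known to account for all automorphisms of the curve complex
\cite{Iv97}, and, up to bounded distance, for all quasi-isometries of the curve
complex \cite{RS} and of the group \cite{Mos1,BKMM}. These theorems concern
maps that respect some combinatorial or metric structure. A boundary regarded
only as a topological space is usually very flexible. For example, the ending
lamination spaces of punctured spheres are N\"obeling spaces \cite{HP,Gab}, and
the geometric boundary for the once-punctured torus is a Cantor set. Hyperbolic
groups with rigid boundary were constructed by Kapovich and Kleiner \cite{KK};
see \cite{HL} for Kleinian examples. For mapping class groups, earlier rigidity
theorems of a purely topological kind, such as \cite{CPP,Ohs}, concern spaces
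that are not Hausdorff.

We use very little about $\X(S,z)$. Call an $\EZ$--boundary of $\Mod(S,z)$ a
\emph{lamination boundary} if it contains $\partial\C(S,z)$ as a dense
subspace, and if convergence to a point of that subspace has its usual meaning;
Section \ref{S:boundaries} gives the precise definition. Theorem \ref{T:main}
is a case of the following.

\begin{theorem}\label{T:general}
Let $Z$ and $Z'$ be lamination boundaries of $\Mod(S,z)$. Every continuous
injection $\varphi:Z\to Z'$ is a homeomorphism, and agrees on
$\partial\C(S,z)$ with a unique element of $\Mod^\pm(S,z)$.
\end{theorem}

So two such boundaries are homeomorphic only if they are equivariantly
homeomorphic, up to an automorphism of the group. The main step is a
topological description of the kernel in the Birman exact sequence.

\begin{theorem}\label{T:kernel}
Let $Z$ be a lamination boundary of $\Mod(S,z)$, and let $N$ be the group of
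homeomorphisms of $Z$ that act trivially on
$\check H^{4g-4}(Z;\mathbb Z/2)$. If $g\geq3$ then $N=\pi$. If $g=2$, then $N$
is either $\pi$ or isomorphic to its extension by the hyperelliptic involution.
\end{theorem}

Here is the idea. The group $\Mod(S,z)$ is modeled on a bundle of hyperbolic
planes over a model for $\Mod(S)$. A top-dimensional cycle in the bundle is a
union of fibers, and the cycle underneath it can be chosen to lie very close to
an ending lamination $\lambda$ on $S$. Slice every fiber along a leaf of
$\lambda$. The universal Cannon--Thurston map collapses this leaf, so the slice
reaches only a very small subset of $Z$. Removing that subset breaks the cycle
in two, and this is visible in the local homology of $Z$. It lets us locate the
dual tree of $\lambda$ inside $Z$, and from these trees we rebuild the circle.

The first two observations, that top-dimensional cycles are unions of fibers
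and that their supports can be made small, are due to Mosher and Whyte. They
are the basis of their proof of quasi-isometric rigidity for $\Mod(S,z)$; see
\cite{Mos1}. The passage from circle homeomorphisms preserving laminations to
group elements is modeled on Farb and Mosher \cite{FM} and Mosher \cite{Mos2}.
Computing the local homology of a boundary from the interior is the method of
Bestvina and Mess \cite{BM,Bes}. What is new is the slicing argument, which
needs no quasi-isometry of the interior; a homeomorphism of $Z$ does not come
with one.

The proof depends on the Birman kernel being a closed surface group, and we
prove nothing for closed surfaces or for two or more punctures. We do not know
whether the boundary constructed by Durham, Minsky and Sisto \cite{DMS} is a
lamination boundary. We also make no claim about homeomorphisms of
$\partial\C(S,z)$ that do not extend to the compactification.

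\subsection{Notation and conventions.}

\subsubsection{Laminations.}

We fix a hyperbolic metric on $S$ and write $S^1=\partial\HH$. An
\emph{interval} is a component of the complement of two points of $S^1$. The
open half-plane facing an interval $I$ is $H(I)$.

Let $\EL(S)$ be the space of ending laminations, and let $\widetilde\lambda$ be
the preimage in $\HH$ of a geodesic lamination $\lambda$; see \cite{CB}. If
$\lambda\in\EL(S)$, the complementary regions of $\widetilde\lambda$ are ideal
polygons. A leaf is \emph{regular} if it is not a side of one of these. Every
arc that crosses $\widetilde\lambda$ crosses a regular leaf, so regular leaves
are dense in $\widetilde\lambda$. A \emph{cell} of $\widetilde\lambda$ is a
regular leaf or a closed complementary polygon. The cells partition $\HH$, and
each is the convex hull of its finitely many ideal \emph{vertices}. We regard a
regular leaf as its own side.

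\subsubsection{Mapping class groups.}

The extended mapping class group $\Mod^\pm(S,z)$ is identified with
$\Aut(\pi)$ by the Dehn--Nielsen--Baer theorem, and it acts faithfully on
$S^1$. The inner automorphisms form the kernel of the Birman exact sequence
\[ 1\to\pi\to\Mod(S,z)\to\Mod(S)\to1. \]
We write $\bar f$ for the image of $f$ in $\Mod(S)$.

Let $\pi^+<\Mod^\pm(S,z)$ consist of the elements that, after forgetting $z$,
fix every simple closed curve on $S$. Then $\pi^+=\pi$ for $g\geq3$. For $g=2$
the group $\pi^+$ is the extension of $\pi$ by the hyperelliptic involution
\cite{Primer,Iv97}. It is then generated by six involutions, so $\pi$ is its
only torsion-free subgroup of index two.

\subsubsection{Curve complexes.}

The curve complexes $\C(S)$ and $\C(S,z)$ are hyperbolic \cite{MM}. We write
$\overline\C=\C\cup\partial\C$, and identify $\partial\C(S)$ with $\EL(S)$
\cite{Kla}. Gromov boundaries are completely metrizable \cite{BS}.

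Forgetting $z$ defines $\Pi:\C(S,z)\to\C(S)$. For a vertex $v$ of $\C(S)$, the
fiber $\Pi^{-1}(v)$ is $\pi$--equivariantly isomorphic to the tree $T_v$ dual
to the lifts of $v$ \cite{KLS}. For a vertex $u$ of $T_v$, let
$\Lambda_u\subset S^1$ be the limit set of its stabilizer in $\pi$. The convex
hull of $\Lambda_u$ is the closed region, cut out by the lifts of $v$, that
corresponds to $u$. We have $\Lambda_{fu}=f\Lambda_u$ for $f\in\Mod(S,z)$.

\subsubsection{Cannon--Thurston maps.}

Let $\A\subset S^1$ be the set of endpoints of rays whose projections to $S$
cross every simple closed geodesic infinitely often. It is invariant under
$\Mod^\pm(S,z)$. It contains the endpoints of leaves of ending laminations and
of lifts of filling closed geodesics, and it is disjoint from every
$\Lambda_u$.

A map $\Phi:\C(S)\times\HH\to\C(S,z)$ is constructed in \cite{LMS}. For a
vertex $v$, the map $\Phi(v,\cdot)$ collapses $\HH$ onto $T_v$, and takes the
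convex hull of $\Lambda_u$ into the $1$--neighborhood of $u$.

Fix a filling closed geodesic on $S$, and call its lifts to $\HH$ the
\emph{axes}. An axis $\gamma$ bounds closed half-planes $H^\pm(\gamma)$, and we
put
\[ \HS^\pm(\gamma)=\Phi(\C(S)\times H^\pm(\gamma)). \]
For each $a\in S^1$ there are axes $\gamma_n$ that \emph{nest down} to $a$,
meaning that the half-planes $H^+(\gamma_n)$ decrease and their closures form a
neighborhood basis of $a$ in $\HH\cup S^1$. We collect what we need from
\cite{LMS}, numbered as in the arXiv version.

\begin{theorem}[Leininger--Mj--Schleimer]\label{T:LMS}
\hfill
\begin{enumerate}
\item There is a continuous $\Mod(S,z)$--equivariant surjection
$\partial\Phi:\A\to\partial\C(S,z)$. Two distinct points have the same image
exactly when they are vertices of one cell of $\widetilde\lambda$ for some
$\lambda\in\EL(S)$. {\rm[Theorems 1.1 and 1.2]}
\item The map $\Phi$ has a continuous extension
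$\hat\Phi:\overline\C(S)\times\HH\to\overline\C(S,z)$, taking
$\EL(S)\times\HH$ into $\partial\C(S,z)$. For ending laminations,
$\hat\Phi(\lambda,x)=\hat\Phi(\lambda',x')$ exactly when $\lambda=\lambda'$ and
$x,x'$ lie in one cell. The common value is $\partial\Phi(a)$, for any vertex
$a$ of that cell.
{\rm[Proposition 2.11, Lemma 2.13, and the proof of Proposition 3.6]}
\item If $\gamma_n$ nest down to $a\in\A$ and $u_n\in\HS^+(\gamma_n)$, then
$u_n\to\partial\Phi(a)$. {\rm[Propositions 3.1 and 3.4, Theorem 3.5]}
\item For each axis $\gamma$,
\[ \partial\HS^+(\gamma)\cap\partial\HS^-(\gamma)
 =\hat\Phi(\EL(S)\times\gamma)\cup\partial\Phi(\partial\gamma). \]
{\rm[Proposition 3.7 and Lemma 3.8]}
\end{enumerate}
\end{theorem}

If $\delta\in\pi$ is filling, with attracting point $\delta^+\in S^1$, then
$\partial\Phi(\delta^+)$ is the attracting point of the pseudo-Anosov class
$\delta$ in $\partial\C(S,z)$. Such points $\delta^+$ are dense, so
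$\partial\Phi$ is equivariant for all of $\Mod^\pm(S,z)$.

For $\lambda\in\EL(S)$ put
\[ T_\lambda=\hat\Phi(\{\lambda\}\times\HH)\subset\partial\C(S,z). \]
By (2), the points of $T_\lambda$ correspond to the cells of
$\widetilde\lambda$, and a point of $S^1$ is a vertex of a cell for at most one
$\lambda$.

\subsubsection{Boundaries of groups.}\label{S:boundaries}

An \emph{$\EZ$--structure} for a group $G$ is a compact Euclidean retract
$\overline X$ with a $G$--action and an invariant closed subset $Z$, the
\emph{boundary}, such that the following hold \cite{Bes}.
\begin{itemize}
\item The action on $X=\overline X-Z$ is proper and cocompact.
\item There is a homotopy $h_t:\overline X\to\overline X$ with
$h_0=\mathrm{id}$ and $h_t(\overline X)\subset X$ for $t>0$.
\item For compact $K\subset X$, the diameter of $fK$ in $\overline X$ tends to
zero as $f$ leaves finite subsets of $G$.
\end{itemize}
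We write $f_n\to\xi\in Z$ if $f_nx\to\xi$ for some $x\in X$. The same then
holds for all $x$, uniformly on compact sets. For $G=\Mod(S,z)$ the virtual
cohomological dimension is $4g-3$ \cite{Har}, so
\begin{equation}\label{E:dim}
\dim Z=4g-4
\end{equation}
by \cite[Theorem 1.7]{Bes}.

An $\EZ$--boundary $Z$ of $\Mod(S,z)$ is a \emph{lamination boundary} if it
contains $\partial\C(S,z)$ equivariantly as a dense subspace, and if for every
$\eta\in\partial\C(S,z)$, every vertex $u$ and every sequence
$f_n\in\Mod(S,z)$,
\begin{equation}\label{E:compatible}
f_n\to\eta \text{ in }\overline X
\quad\Longleftrightarrow\quad
f_nu\to\eta\text{ in }\overline\C(S,z).
\end{equation}

Hamenst\"adt proves that $\X(S,z)$ is an $\EZ$--boundary on which the action is
minimal, and that $\partial\C(S,z)$ embeds in it
\cite[Theorem 4 and Proposition 7]{Ham}. Condition \eqref{E:compatible} is the
meaning of convergence in her compactification when the limit is a filling
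lamination. So $\X(S,z)$ is a lamination boundary. The construction is natural
under all homeomorphisms of $(S,z)$, so $\Mod^\pm(S,z)$ acts on it.

\subsubsection{Homology.}

Let $\F=\mathbb Z/2$. For a locally compact metrizable space $A$ we use
Borel--Moore homology,
\[ H_j(A)=\Hom(H^j_c(A;\F),\F), \]
where $H_c^j$ is \v Cech cohomology with compact supports; see \cite{Bre}.
Classes push forward under proper maps and restrict to open subsets. For
$B\subset A$ closed there is a natural exact sequence
\begin{equation}\label{E:exact}
H_j(B)\to H_j(A)\to H_j(A-B)\xrightarrow{\ \partial\ }H_{j-1}(B)\to H_{j-1}(A).
\end{equation}
The group $H_j(A)$ vanishes for $j>\dim A$. For a $j$--manifold it is the group
of locally constant $\F$--valued functions. For a locally finite simplicial
complex it is computed by infinite simplicial chains.

\section{A model for the mapping class group.}

Throughout Sections 2, 3 and 4 we fix a lamination boundary $Z$, and set
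\[ k=4g-5,\qquad d=k+2=4g-3. \]

\subsection{A bundle of planes.}

Let $Q<\Mod(S)$ be a torsion-free subgroup of finite index, and let
$\Gamma<\Mod(S,z)$ be its preimage. The group $Q$ has a finite classifying
space and cohomological dimension $k\geq3$ \cite{Har,Iv02}. It therefore acts
freely and cocompactly on a contractible simplicial complex $Y$ of dimension
$k$ \cite[Theorem VIII.7.1]{Bro}.

Choose a $Q$--equivariant map from $Y$ to the Teichm\"uller space of $S$, and
pull back the Bers fiber space \cite{Bers}. This gives a bundle
\[ P:E\to Y, \]
whose fiber $E_y$ is the universal cover of the marked hyperbolic surface
assigned to $y$. The marking identifies the ideal boundary of $E_y$ with $S^1$,
continuously in $y$. The group $\Gamma$ acts freely, properly and cocompactly
on $E$. It acts by isometries between fibers, covering the action of $Q$ on $Y$
and inducing the usual action on $S^1$. In particular $\pi$ preserves each
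fiber. As a space, $E\cong Y\times\mathbb R^2$.

For an interval $I$, the \emph{cap} $E(I)$ is the union, over all fibers, of
the open half-planes facing $I$. For a geodesic $m\subset\HH$, the \emph{wall}
$W(m)$ is the union, over all fibers, of the geodesics with the same endpoints
as $m$. A wall is closed, and its complement consists of two caps, which are
open.

\subsection{Attaching the boundary.}

The next lemma is Bestvina's change of model \cite[Lemma 1.4]{Bes}, in the form
we will use.

\begin{lemma}\label{L:attach}
There is a compact metrizable $\Gamma$--space $\overline E=E\cup Z$, containing
$E$ as an open subset, with the following properties.
\begin{enumerate}
\item If $f_n\in\Gamma$ and the points $e_n$ lie in a compact subset of $E$,
then $f_ne_n\to\xi\in Z$ if and only if $f_n\to\xi$.
\item There is a homotopy $F_t:\overline E\to\overline E$ with
$F_0=\mathrm{id}$, with $F_1(\overline E)\subset E$, and with
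$F_t^{-1}(\xi)\subset\{\xi\}$ for all $t$ and all $\xi\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma$ is torsion-free, so $X/\Gamma$ and $E/\Gamma$ are compact
aspherical neighborhood retracts with the same fundamental group. Hence there
are equivariant maps $\alpha:X\to E$ and $\beta:E\to X$, and an equivariant
homotopy from $\mathrm{id}_E$ to $\alpha\beta$. Let $\overline E$ be the
closure of the graph of $\beta$ in $(E\cup\{\infty\})\times\overline X$, where
$E\cup\{\infty\}$ is the one-point compactification. As $\beta$ is proper and
the actions are cocompact, the added points form a copy of $Z$. Statement (1)
holds because translates of compact sets become small in $\overline X$.

By (1), the maps $\alpha$ and $\beta$ and the equivariant homotopy all extend
continuously by the identity on $Z$. Let $F_t$ be that homotopy followed by
$\alpha h_t\beta$. Points of $E$ remain in $E$, and a point of $Z$ stays fixed
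until it enters $E$. This proves (2).
\end{proof}

\subsection{Projecting to the curve complex.}

For a vertex $u$ of $\C(S,z)$, let $R_u\subset E$ be the union of the convex
hulls of $\Lambda_u$ in all the fibers. Then $fR_u=R_{fu}$ for $f\in\Gamma$.
For each vertex $v$ of $\C(S)$, the sets $R_u$ with $u\in T_v$ form a locally
finite cover of $E$.

Fix a vertex $v_0$ of $\C(S)$ and a compact set $K\subset E$ with
$\Gamma K=E$. Given $e\in E$, choose $f\in\Gamma$ with $f^{-1}e\in K$, and a
vertex $u\in T_{v_0}$ with $f^{-1}e\in R_u$. Define
\[ \omega(e)=fu,\qquad v(e)=\Pi(\omega(e))=\bar fv_0. \]
Thus $e\in R_{\omega(e)}$.

\begin{lemma}\label{L:omega}
\hfill
\begin{enumerate}
\item For $\eta\in\partial\C(S,z)$, we have $e_n\to\eta$ in $\overline E$ if
and only if $\omega(e_n)\to\eta$ in $\overline\C(S,z)$.
\item If $e\in E(I)$, then $\omega(e)$ is within distance $1$ of
$\Phi(v(e),x)$ for some $x\in H(I)$.
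\item If $e\in W(m)$ and the endpoints of $m$ lie in $\A$, then $\omega(e)$ is
within distance $1$ of $\Phi(v(e),x)$ for some $x\in m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many vertices $u$ occur in the definition of $\omega$. So (1)
follows from Lemma \ref{L:attach}(1) and \eqref{E:compatible}.

Now put $u=\omega(e)$. In the fiber through $e$, the convex hull of $\Lambda_u$
contains $e$. If $e\in E(I)$, this forces $\Lambda_u$ to meet $I$. Then the
convex hull of $\Lambda_u$ in $\HH$ contains a point $x\in H(I)$, which proves
(2). In case (3), the set $\Lambda_u$ misses the endpoints of $m$, and cannot
lie in just one of the two intervals they bound. So its convex hull in $\HH$
contains a point $x\in m$.
\end{proof}

\subsection{Generic points.}

Call a point of $Z$ \emph{generic} if it lies in $\partial\C(S,z)$ but not in
$\partial\HS^+(\gamma)\cap\partial\HS^-(\gamma)$ for any axis $\gamma$. Every
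cell of an ending lamination meets an axis. So, by Theorem \ref{T:LMS}(4), the
generic points are the points of $\partial\C(S,z)$ that lie in no $T_\lambda$
and are not images of endpoints of axes. Each has a single preimage $a\in\A$.
We call $a$ generic too, and write $\xi_a=\partial\Phi(a)$. Note that $a$ is
not a vertex of any cell.

\begin{lemma}\label{L:caps}
Let $a\in S^1$ be generic.
\begin{enumerate}
\item Every neighborhood of $\xi_a$ in $\overline E$ contains a cap $E(I)$ with
$a\in I$.
\item For every interval $I$ containing $a$, there is a neighborhood $O$ of
$\xi_a$ in $\overline E$ with $O\cap E\subset E(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_n$ nest down to $a$, and let $I_n$ be the interval on the positive
side of $\gamma_n$. If $e_n\in E(I_n)$, then $\omega(e_n)$ is within $1$ of
$\HS^+(\gamma_n)$ by Lemma \ref{L:omega}(2). Theorem \ref{T:LMS}(3) and Lemma
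\ref{L:omega}(1) give $e_n\to\xi_a$. This proves (1).

For (2), fix $j$ so that $\overline{I_j}\subset I$. The complement of $E(I)$ in
$E$ lies in the cap on the negative side of $\gamma_j$, so $\omega$ takes it
within $1$ of $\HS^-(\gamma_j)$. If it accumulated at $\xi_a$, we would have
$\xi_a\in\partial\HS^-(\gamma_j)$. But $\xi_a\in\partial\HS^+(\gamma_j)$ by
Theorem \ref{T:LMS}(3), and $\xi_a$ is generic.
\end{proof}

\begin{lemma}\label{L:generic}
The generic points form a dense $G_\delta$ subset of $Z$. If a set of generic
points is dense in $Z$, then its preimage is dense in $S^1$.
\end{lemma}

\begin{proof}
The subspace $\partial\C(S,z)$ is completely metrizable, so it is a $G_\delta$
in $Z$. The generic points are obtained by removing countably many closed
subsets from it, so they too form a $G_\delta$.

An endpoint of a lift of a closed geodesic is not a vertex of any cell, since
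an ending lamination contains no closed leaf. So any filling closed geodesic
other than the fixed one provides a generic point of $S^1$. Its $\pi$--orbit is
dense in $\A$. The image of this orbit is dense in $\partial\C(S,z)$, and hence
in $Z$.

For the last statement, take an interval $I$ and a generic $a\in I$, and let
$O$ be an open neighborhood as in Lemma \ref{L:caps}(2). The given set contains
some $\xi_b\in O$. By Lemma \ref{L:caps}(1) there is an interval $J\ni b$ with
$E(J)\subset O\cap E\subset E(I)$. Thus $b\in I$.
\end{proof}

\section{Top-dimensional cycles.}

\subsection{Cycles in the bundle.}

A \emph{cycle in $Y$} is an element $c\in H_k(Y)$. Since $\dim Y=k$, it is a
set of $k$--simplices, an even number of which contain any given
$(k-1)$--simplex. Its \emph{support} $|c|$ is the union of these closed
simplices. As $Y$ is contractible, a nonzero cycle contains infinitely many
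simplices.

For $\Omega\subset E$ open, let $\Omega^j$ be the part of $\Omega$ lying over
the open $j$--simplices of $Y$. It is a manifold of dimension $j+2$. Near a
point of $\Omega^{k-1}$, the set $\Omega^k$ consists of finitely many sheets,
one for each adjacent $k$--simplex. A \emph{cycle on $\Omega$} is a locally
constant function $w:\Omega^k\to\F$ whose values on these sheets sum to zero at
every point of $\Omega^{k-1}$. Cycles form a sheaf on $E$.

\begin{lemma}\label{L:cycles}
The group $H_d(\Omega)$ is the group of cycles on $\Omega$, compatibly with
restriction.
\end{lemma}

\begin{proof}
The part of $\Omega$ over the $(k-2)$--skeleton is closed and has dimension at
most $d-2$. By \eqref{E:exact}, removing it does not change $H_d$. Applying
\eqref{E:exact} again identifies $H_d(\Omega)$ with the kernel of
$\partial:H_d(\Omega^k)\to H_{d-1}(\Omega^{k-1})$. These are groups of locally
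constant functions. In the local product structure, $\partial$ is the sum over
adjacent sheets.
\end{proof}

A cycle $c$ in $Y$ pulls back to a cycle $P^*c$ on $E$. Every cycle on $E$ has
this form, because the preimage of an open $k$--simplex is connected.

\subsection{Cycles at infinity.}

Let $\Sh$ be the sheaf on $Z$ generated by the presheaf $V\mapsto H_{d-1}(V)$.
It depends only on the topology of $Z$, so $\Homeo(Z)$ acts on it. A class in
$H_{d-1}(Z)$ determines a global section. For $O\subset\overline E$ open, the
boundary map
\[ \partial:H_d(O\cap E)\to H_{d-1}(O\cap Z) \]
takes a cycle $w$ on $O\cap E$ to a section $\partial w$ of $\Sh$ over
$O\cap Z$.

\begin{proposition}\label{P:sheaf}
\hfill
\begin{enumerate}
\item The germ of $\partial w$ at $\xi\in O\cap Z$ is zero if and only if $w$
vanishes near $\xi$.
\item Every section of $\Sh$ over an open set $V\subset Z$ is the restriction
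of some $\partial w$, where $w$ is a cycle on $O\cap E$ and $O\supset V$ is
open in $\overline E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ be an open neighborhood of $\xi\in Z$ in $\overline E$. With $F_t$ as
in Lemma \ref{L:attach}, the compact set
\[ B=F_1(\overline E)\cup\bigcup_{t}F_t(\overline E-O) \]
does not contain $\xi$. Put $O'=\overline E-B\subset O$. The inclusion of pairs
$(\overline E,\overline E-O)\to(\overline E,B)$ is homotopic to $F_1$, whose
image lies in $B$. So it induces zero on cohomology. That is, the maps
$H^j_c(O';\F)\to H^j_c(O;\F)$ vanish, and so do the restrictions
$H_j(O)\to H_j(O')$.

Now take the direct limit, over neighborhoods $O$ of $\xi$, of the exact
sequence
\[ H_d(O)\to H_d(O\cap E)\xrightarrow{\ \partial\ }H_{d-1}(O\cap Z)
\to H_{d-1}(O). \]
The outer terms have limit zero, so $\partial$ is an isomorphism on germs at
$\xi$. This proves (1). It also shows that $\Sh$ is the restriction to $Z$ of
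the sheaf $O\mapsto H_d(O\cap E)$ on $\overline E$. In a metrizable space, a
section of a sheaf over a subset extends to a neighborhood of that subset
\cite[Section II.9]{Bre}. This proves (2).
\end{proof}

For a cycle $c$ in $Y$, write $[c]=\partial P^*c\in H_{d-1}(Z)$.

\begin{corollary}\label{C:global}
The map $c\mapsto[c]$ is an isomorphism $H_k(Y)\to H_{d-1}(Z)$. The group $\pi$
acts trivially on $H_{d-1}(Z)$. A nonzero class has nonzero germ at every
generic point.
\end{corollary}

\begin{proof}
The space $\overline E$ is contractible, since $F_t$ deforms it into $E$. So
$\partial:H_d(E)\to H_{d-1}(Z)$ is an isomorphism, which gives the first
statement. The group $\pi$ preserves each fiber, so it fixes each $P^*c$.
Finally, every cap meets every fiber. So if $c\neq0$ then $P^*c$ vanishes on no
cap, and the last statement follows from Lemma \ref{L:caps}(1) and Proposition
\ref{P:sheaf}(1).
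\end{proof}

\subsection{Cycles near an ending lamination.}

Say that nonzero cycles $c_n$ in $Y$ \emph{converge} to $\lambda\in\EL(S)$ if
$v(e_n)\to\lambda$ in $\overline\C(S)$ whenever $P(e_n)\in|c_n|$. The next
lemma follows the approach of Mosher and Whyte \cite{Mos1}.

\begin{lemma}\label{L:small}
Every $\lambda\in\EL(S)$ is the limit of a sequence of nonzero cycles.
\end{lemma}

\begin{proof}
Mess constructed a subgroup of $\Mod(S)$ that fixes a curve $v$ and is the
fundamental group of a closed aspherical $k$--manifold
\cite[Section 6.3]{Iv02}. In genus two it is generated by three disjoint Dehn
twists. In higher genus, one cuts $S$ along $v$ into a one-holed torus and a
surface $S'$. The group is then the product of a twist group in the torus with
the preimage in $\Mod(S')$ of the Mess group of genus $g-1$.

Let $M$ be the intersection of this subgroup with $Q$, and let $L$ be the
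universal cover of the manifold. Choose an $M$--equivariant map $i:L\to Y$, and
an invariant subcomplex $Y_M\supset i(L)$ on which $M$ acts cocompactly. Since
$L$ is contractible, there is an equivariant map $r:Y_M\to L$, and $ri$ is
equivariantly homotopic to the identity. By cocompactness, these maps and this
homotopy are proper. So $i$ takes the fundamental class of $L$ to a nonzero
element $c\in H_k(Y_M)$. This is a nonzero cycle in $Y$ with $|c|\subset Y_M$.

Write $Y_M=MK'$ with $K'$ compact. Suppose $h\in Q$ and $P(e)\in h|c|$, and let
$f\in\Gamma$ be the element used to define $\omega(e)$. Then $\bar fP(K)$ meets
$hmK'$ for some $m\in M$. So $(hm)^{-1}\bar f$ lies in a finite subset of $Q$
that does not depend on $h$ or $e$. Hence $v(e)=\bar fv_0$ is a uniformly
bounded distance from $hmv=hv$. The orbit $Qv$ is coarsely dense in $\C(S)$, so
there are $h_n\in Q$ with $h_nv\to\lambda$. Take $c_n=h_nc$.
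\end{proof}

For a geodesic $m\subset\HH$ and a cycle $c$ in $Y$, define the \emph{trace}
\[ \tau(m,c)=Z\cap\overline{W(m)\cap P^{-1}(|c|)}, \]
where the closure is taken in $\overline E$.

\begin{lemma}\label{L:trace}
Suppose the cycles $c_n$ converge to $\lambda$, and that $m$ has endpoints
$a,b\in\A$. If $\xi_n\in\tau(m,c_n)$, then every accumulation point of
$\{\xi_n\}$ lies in
\[ \hat\Phi(\{\lambda\}\times m)\cup\{\partial\Phi(a),\partial\Phi(b)\}. \]
In particular, if $m$ is a side of the cell corresponding to
$\eta\in T_\lambda$, then any neighborhood of $\eta$ contains $\tau(m,c_n)$ for
all large $n$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $\xi_n\to\xi$, and choose
$e_n\in W(m)\cap P^{-1}(|c_n|)$ with $e_n\to\xi$. By Lemma \ref{L:omega}(3),
$\omega(e_n)$ is within $1$ of $\Phi(v(e_n),x_n)$ for some $x_n\in m$. We know
that $v(e_n)\to\lambda$, and we may assume that $x_n$ converges in
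$m\cup\{a,b\}$.

If $x_n\to x\in m$, then $\omega(e_n)\to\hat\Phi(\lambda,x)$ by Theorem
\ref{T:LMS}(2). If $x_n$ tends to $a$ or $b$, then $\omega(e_n)$ tends to
$\partial\Phi(a)$ or $\partial\Phi(b)$ by Theorem \ref{T:LMS}(3). In each case
the limit equals $\xi$, by Lemma \ref{L:omega}(1).

When $m$ is a side of the cell of $\eta$, the displayed set is $\{\eta\}$ by
Theorem \ref{T:LMS}(2). The last statement follows since $Z$ is compact.
\end{proof}

\subsection{Cutting.}

Let $c$ be a nonzero cycle in $Y$. A closed set $U\subset Z$ \emph{cuts $c$
between} points $\xi,\xi'\in Z-U$ if some section of $\Sh$ over $Z-U$ has the
same germ as $[c]$ at $\xi$, and has germ zero at $\xi'$. This notion involves
only the topology of $Z$ and the class $[c]$.

\begin{proposition}\label{P:cut}
Let $a,b\in S^1$ be distinct generic points, and let $c$ be a nonzero cycle.
\begin{enumerate}
\item Suppose the geodesic $\ell$ separates $a$ from $b$, and that
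$\tau(\ell,c)$ contains neither $\xi_a$ nor $\xi_b$. Then $\tau(\ell,c)$ cuts
$c$ between $\xi_a$ and $\xi_b$.
\item Let $m$ be the geodesic from $a$ to $b$. Any closed set $U$ that cuts $c$
between $\xi_a$ and $\xi_b$ meets $\tau(m,c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $I\ni a$ and $J\ni b$ be the intervals bounded by $\ell$, and put
$B=W(\ell)\cap P^{-1}(|c|)$. On $E-B$, define $w$ to be $P^*c$ on $E(I)$ and
zero elsewhere. A point of $W(\ell)-B$ has a neighborhood on which $P^*c$
vanishes, so $w$ is a cycle. Taking $O=\overline E-\overline B$, we obtain a
section $\partial w$ over $Z-\tau(\ell,c)$. By Lemma \ref{L:caps}(2), $w$
equals $P^*c$ near $\xi_a$ and vanishes near $\xi_b$.

(2) By Proposition \ref{P:sheaf}(2), the cutting section comes from a cycle $w$
on $O\cap E$, where $O\supset Z-U$ is open in $\overline E$. By Proposition
\ref{P:sheaf}(1) and Lemma \ref{L:caps}(1), there are caps $E(I)$ and $E(J)$ in
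$O$, with $a\in I$ and $b\in J$, such that $w=P^*c$ on $E(I)$ and $w=0$ on
$E(J)$.

Let $y$ be the barycenter of a simplex of $c$. The line $W(m)\cap E_y$ has one
end in $E(I)$, where $w=1$, and the other in $E(J)$, where $w=0$. As $w$ is
locally constant, the line contains a point $e_y\notin O$. There are infinitely
many simplices in $c$, so the points $e_y$ accumulate at a point of $Z$. This
point lies in $\tau(m,c)$ and not in $O$. Hence it lies in $U$.
\end{proof}

\section{Recovering the circle.}

Since $H_{d-1}(Z)$ is dual to $\check H^{4g-4}(Z;\F)$, the group $N$ of Theorem
\ref{T:kernel} is the group of homeomorphisms of $Z$ that fix every class
$[c]$. By Corollary \ref{C:global} it contains the image of $\pi$.

\subsection{Trees.}

Fix $\varphi\in N$. Let $D\subset S^1$ be the set of generic $a$ for which
$\varphi(\xi_a)$ is generic, and define $\psi$ on $D$ by
\[ \varphi(\xi_a)=\xi_{\psi(a)}. \]
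This is a bijection from $D$ to a set $D'$, which is the corresponding set for
$\varphi^{-1}$. By Baire's theorem and Lemma \ref{L:generic}, the points
$\xi_a$ with $a\in D$ are dense in $Z$, and both $D$ and $D'$ are dense in
$S^1$.

Say that $\eta\in T_\lambda$ \emph{separates} generic points $a$ and $b$ if the
vertices of its cell separate them in $S^1$. This is equivalent to some side of
the cell separating $a$ from $b$. It is also equivalent to the cell meeting the
geodesic from $a$ to $b$.

\begin{proposition}\label{P:trees}
Let $\lambda\in\EL(S)$ and $\eta\in T_\lambda$. Then
$\varphi(\eta)\in T_\lambda$. Moreover, $\eta$ separates points $a,b\in D$ if
and only if $\varphi(\eta)$ separates $\psi(a)$ and $\psi(b)$.
\end{proposition}

\begin{proof}
Suppose $\eta$ separates $a,b\in D$; such pairs exist because $D$ is dense. Let
$\ell$ be a side of the cell of $\eta$ that separates them, and let $m$ be the
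geodesic from $\psi(a)$ to $\psi(b)$. By Lemma \ref{L:small} there are nonzero
cycles $c_n$ converging to $\lambda$.

By Lemma \ref{L:trace} the sets $\tau(\ell,c_n)$ shrink to $\eta$, which is not
generic. So for large $n$ they miss $\xi_a$ and $\xi_b$, and by Proposition
\ref{P:cut}(1) they cut $c_n$ between these points. Since $\varphi$ is a
homeomorphism fixing $[c_n]$, the set $\varphi(\tau(\ell,c_n))$ cuts $c_n$
between $\xi_{\psi(a)}$ and $\xi_{\psi(b)}$. Proposition \ref{P:cut}(2) now
provides points
\[ \zeta_n\in\tau(\ell,c_n)\quad\text{with}\quad
\varphi(\zeta_n)\in\tau(m,c_n). \]
We have $\zeta_n\to\eta$. Applying Lemma \ref{L:trace} to $m$ gives
\[ \varphi(\eta)\in\hat\Phi(\{\lambda\}\times m)\cup
\{\xi_{\psi(a)},\xi_{\psi(b)}\}. \]
The last two points are the images of $\xi_a$ and $\xi_b$, so neither is
$\varphi(\eta)$. Thus $\varphi(\eta)$ lies in $T_\lambda$ and its cell meets
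$m$. This proves the first statement and one implication of the second. The
other implication is the same result for $\varphi^{-1}$ and $\varphi(\eta)$.
\end{proof}

\subsection{Extending over the circle.}

Let $\mathcal F$ be the group of homeomorphisms of $S^1$ that preserve
$\widetilde\lambda$, as a set of pairs of points, for every
$\lambda\in\EL(S)$.

\begin{proposition}\label{P:extend}
The map $\psi$ extends uniquely to an element of $\mathcal F$. The assignment
$\varphi\mapsto\psi$ is an injective homomorphism $N\to\mathcal F$, and on
$\pi$ it is the usual action.
\end{proposition}

\begin{proof}
Let $\ell$ be a regular leaf of $\widetilde\lambda$, and let
$\eta\in T_\lambda$ be the corresponding point. On $D$, the relation of not
being separated by $\eta$ has two classes. On $D'$, the relation of not being
separated by $\varphi(\eta)$ has as many classes as the cell of $\varphi(\eta)$
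has vertices. By Proposition \ref{P:trees}, that cell is therefore a regular
leaf $\ell'$ of $\widetilde\lambda$. For each interval $I$ bounded by $\ell$,
there is an interval $I'$ bounded by $\ell'$ with
\begin{equation}\label{E:intervals}
\psi(I\cap D)=I'\cap D'.
\end{equation}

Now let $s\in S^1$, and choose $\lambda$ so that $s$ is not a vertex of a cell
of $\widetilde\lambda$. A ray ending at $s$ crosses regular leaves arbitrarily
far out. These bound nested intervals $I_1\supset I_2\supset\cdots$ containing
$s$. The intervals shrink to $s$, for otherwise the leaves would converge to a
leaf ending at $s$.

By \eqref{E:intervals} and the density of $D'$, the closed intervals
$\overline{I_n'}$ are also nested. If their intersection had interior, it would
contain infinitely many points of $D'$. Their preimages under $\psi$ would lie
in every $I_n$, which is impossible. So the intersection is a single point, and
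$\psi(a)$ tends to this point as $a\in D$ tends to $s$. When $s\in D$, the
point is $\psi(s)$.

Hence $\psi$ extends continuously to $S^1$. So does $\psi^{-1}$, and the
extension is a homeomorphism. By \eqref{E:intervals}, it and its inverse take
regular leaves of each $\widetilde\lambda$ to regular leaves of
$\widetilde\lambda$. These are dense, so $\psi\in\mathcal F$.

Given $\varphi_1,\varphi_2\in N$, the points $\xi$ for which $\xi$,
$\varphi_2(\xi)$ and $\varphi_1\varphi_2(\xi)$ are all generic are dense in
$Z$. With Lemma \ref{L:generic}, this shows that the assignment is a
homomorphism. If $\psi$ is the identity, then $\varphi$ fixes a dense subset of
$Z$ and so is the identity. The last statement is the equivariance of
$\partial\Phi$.
\end{proof}

\subsection{Homeomorphisms preserving all ending laminations.}

\begin{proposition}\label{P:circle}
The group $\mathcal F$ is contained in $\pi^+$.
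\end{proposition}

\begin{proof}
We first show that each $\psi\in\mathcal F$ preserves the set of lifts of every
simple closed geodesic $\alpha$. The geodesic laminations whose lifts are
preserved by $\psi$ form a family closed under Hausdorff limits. Take
$\lambda\in\EL(S)$, and apply to it large positive or large negative powers of
the Dehn twist about $\alpha$. The limits are the two laminations obtained by
spinning the arcs of $\lambda-\alpha$ about $\alpha$, in one direction or the
other. Each consists of $\alpha$ together with leaves spiraling onto it. As the
directions are opposite, $\alpha$ is their only common leaf. So $\psi$
preserves $\widetilde\alpha$.

Next let $\delta\in\pi$ be represented by a nonseparating simple closed
geodesic $\alpha_1$. Extend this to a chain $\alpha_1,\dots,\alpha_{2g}$ of
simple closed geodesics, in which consecutive curves meet once and all other
pairs are disjoint. Call the lifts of these curves \emph{lines}. The chain
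fills $S$, so the union of the lines is connected. The lines that cross a given
line are pairwise disjoint, and are ordered along it like $\mathbb Z$.

\medskip
\noindent{\bf Claim.} Suppose $\theta\in\mathcal F$ preserves orientation,
fixes both endpoints of a line $A$, and preserves a line crossing $A$. Then
$\theta$ is the identity.
\medskip

Indeed, $\theta$ preserves the order of the lines crossing $A$, so it preserves
each of them. It also preserves both sides of $A$, so it fixes the endpoints of
these lines. Each of them now satisfies the hypothesis made on $A$. By
connectedness, $\theta$ fixes the endpoints of all lines. These are dense, and
the claim follows.

Let $A$ be the lift of $\alpha_1$ preserved by $\delta$. Then $\delta$ shifts
the lines crossing $A$ by one step. Given $\psi\in\mathcal F$, choose
$\sigma\in\pi$ so that $\psi_1=\sigma\psi$ preserves $A$. The element
$\psi_1\delta\psi_1^{-1}$ preserves orientation, fixes both endpoints of $A$,
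and shifts the lines crossing $A$ by one step. By the claim it equals
$\delta^{\pm1}$. Hence $\psi\delta\psi^{-1}\in\pi$.

Such elements $\delta$ generate $\pi$, and the same argument applies to
$\psi^{-1}$. So $\psi$ normalizes $\pi$, and is the boundary map of an element
of $\Aut(\pi)=\Mod^\pm(S,z)$. By the first paragraph this element fixes every
simple closed curve on $S$. So it lies in $\pi^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kernel}]
By Propositions \ref{P:extend} and \ref{P:circle} there is an injective
homomorphism $N\to\pi^+$ that restricts to the identity on $\pi$. Since
$\pi^+=\pi$ for $g\geq3$, and $\pi$ has index two in $\pi^+$ for $g=2$, the
theorem follows.
\end{proof}

\section{Rigidity.}

It remains to deduce the first two theorems of the introduction.

\medskip
\noindent{\bf Theorem \ref{T:general}.} \textit{Let $Z$ and $Z'$ be lamination
boundaries of $\Mod(S,z)$. Every continuous injection $\varphi:Z\to Z'$ is a
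homeomorphism, and agrees on $\partial\C(S,z)$ with a unique element of
$\Mod^\pm(S,z)$.}

\begin{proof}
The image $B=\varphi(Z)$ is closed and homeomorphic to $Z$. So
$H_{d-1}(B)\neq0$, by Corollary \ref{C:global} and Lemma \ref{L:small}. By
\eqref{E:dim} we have $H_d(Z'-B)=0$. The sequence \eqref{E:exact} therefore
gives a nonzero class in $H_{d-1}(Z')$ that restricts to zero on $Z'-B$. By
Corollary \ref{C:global}, every generic point of $Z'$ lies in $B$. These points
are dense, so $B=Z'$ and $\varphi$ is a homeomorphism.

Let $N$ and $N'$ be the groups of Theorem \ref{T:kernel} for $Z$ and $Z'$. They
are defined topologically, so $\varphi N\varphi^{-1}=N'$. Either both equal
$\pi$, or both are isomorphic to the genus two group $\pi^+$, in which $\pi$ is
the only torsion-free subgroup of index two. In each case
$\varphi\pi\varphi^{-1}=\pi$. Thus there is $h\in\Aut(\pi)=\Mod^\pm(S,z)$ with
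\[ \varphi\circ\delta=h(\delta)\circ\varphi\qquad\text{for all }\delta\in\pi. \]

Let $\delta\in\pi$ be filling, with fixed points $\delta^\pm\in\A$. Then
$h(\delta)$ is filling, with fixed points $h(\delta^\pm)$. By Baire's theorem
and Lemma \ref{L:generic} there are generic points $a\neq\delta^-$ and
$a'\neq h(\delta^-)$ with $\varphi(\xi_a)=\xi_{a'}$. By the continuity and
equivariance of $\partial\Phi$,
\[ \varphi(\partial\Phi(\delta^+))
=\lim_{n\to\infty}\varphi(\delta^n\xi_a)
=\lim_{n\to\infty}h(\delta)^n\xi_{a'}
=\partial\Phi(h(\delta^+)). \]
The points $\delta^+$ are dense in $\A$. So
\[ \varphi\circ\partial\Phi=\partial\Phi\circ h=h\circ\partial\Phi \]
on all of $\A$. As $\partial\Phi$ is onto, $\varphi$ agrees with $h$ on
$\partial\C(S,z)$.

Finally, an element of $\Mod^\pm(S,z)$ that acts trivially on
$\partial\C(S,z)$ fixes every generic point of $S^1$, and so is trivial. Hence
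$h$ is unique.
\end{proof}

\noindent{\bf Theorem \ref{T:main}} (Topological rigidity). \textit{Every
continuous injection $\X(S,z)\to\X(S,z)$ is the homeomorphism induced by a
unique extended mapping class.}

\begin{proof}
By Section \ref{S:boundaries}, $\X(S,z)$ is a lamination boundary on which
$\Mod^\pm(S,z)$ acts. By Theorem \ref{T:general}, a continuous injection agrees
with a unique extended mapping class on the dense subset $\partial\C(S,z)$. The
two maps are continuous, so they agree everywhere.
\end{proof}

\end{document}
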